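\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\theoremstyle{definition}
\newtheorem{step}{Step}
\def\Rr{\mathbb{R}}
\def\Zz{\mathbb{Z}}
\def\Tt{\mathbb{T}}
\def\MMM{\mathcal{M}}
\def\eps{\varepsilon}
\def\one{\mathbf{1}}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[The Kronecker--Weyl theorem with curved barriers]{The Kronecker--Weyl theorem in cube-covering systems with curved barriers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Beck, Chen and Yang proved equidistribution in almost every direction for geodesics in a row of cubes separated by barriers, and asked whether this extends to every Kronecker direction.
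For polygonal barriers it can fail.
We show that curvature restores the full Kronecker--Weyl theorem, in every dimension at least~$3$.
For instance, if the gate is a smooth convex body, or is bounded by a connected analytic hypersurface, then every geodesic in every Kronecker direction is equidistributed.
No Diophantine condition is needed, and the barriers need no rational structure.
\end{abstract}

\maketitle

\section{Every Kronecker direction}\label{sec1}

Let $d\ge2$ and $n\ge2$ be integers, and write $\Tt^d=\Rr^d/\Zz^d$.
Color each point of $\Tt^d$ red or green, and denote the green part by~$G$.
Take $n$ cubes $[0,1]\times\Tt^d$, labelled by $i\in\Zz/n\Zz$, and let a point move in the direction $(1,\alpha)$, where $\alpha\in\Rr^d$.
When it reaches the point $(1,x)$ of cube~$i$, it continues from the point $(0,x)$ of cube $i+1$ if $x$ is green, and of cube $i$ if $x$ is red.
Thus the green part is a gate and the red part is a barrier.
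We obtain a flat $(d+1)$-manifold $\MMM$ with singularities along the color boundary.
For $d=2$, it is the $n$-cube $3$-manifold with barriers of Beck, Chen and Yang~\cite{BCY1}.

We say that $\alpha$ and the direction $(1,\alpha)$ are \textit{Kronecker} if $k\cdot\alpha\notin\Zz$ for every non-zero $k\in\Zz^d$.
In any other direction, equidistribution already fails for the projection to the torus.
Accordingly, we call $\MMM$ \textit{optimal} if every half-infinite geodesic with a Kronecker direction is equidistributed in~$\MMM$.

The analog for $d=1$ and $n=2$ is the $2$-circle problem of Veech~\cite{V}.
There the system with a green interval is optimal only when the interval has rational length; see also Gutkin~\cite{Gu}.
On surfaces, then, optimality is a rare arithmetic phenomenon.

For $d=2$, equidistribution is proved in~\cite{BCY1} for almost every direction and almost every starting point, first for polygonal colorings and then for certain piecewise smooth ones.
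The question raised there is whether every Kronecker direction can be included.
The answer is negative for some polygons, and positive for grid type colorings \cite[Section~1]{BCY1}.
It is also positive for the product of a polysquare surface with a circle \cite[Theorem~3]{BCY2}.
Both positive results rest on a rational grid.
Related skew products, including compact extensions defined by a triangle, are studied by Chevallier and Conze~\cite{CC} under Diophantine conditions.

Our first result shows that in higher dimension, curvature can take the place of arithmetic.

\begin{theorem}\label{thm1}
Let $G\subset\Rr^d$ be a compact region with $C^2$ boundary that projects injectively to~$\Tt^d$.
Then $\MMM$ is optimal in each of the following cases:

\emph{(i)} $G$ is convex.

\emph{(ii)} The boundary of $G$ is connected and real analytic.

\emph{(iii)} $d$ is even and $n$ is coprime to $2\chi(G)$, where $\chi(G)$ is the Euler characteristic.
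\end{theorem}

In particular, the $3$-manifold whose gate is a disk is optimal, whatever the radius of the disk and the number of cubes.

Theorem~\ref{thm1} follows from a criterion that involves only small pieces of the color boundary.
By a \textit{patch}, we mean the image in $\Tt^d$ of the graph of a $C^2$ function over the closure of a bounded open subset of~$\Rr^{d-1}$, in some orthonormal coordinates.
The function is assumed to be defined near this closure.
A finitely valued function on $\Tt^d$, such as a coloring, is \textit{piecewise smooth} if it is locally constant outside a finite union $\Sigma$ of patches.

Let $\omega$ be a unit normal to $\Sigma$ at a point~$p$.
Use orthonormal coordinates $(y,z)\in\Rr^{d-1}\times\Rr$ with $\omega$ pointing upwards along the $z$-axis.
We call $p$ a \textit{bend} if the following conditions hold:

(a) There are only finitely many points $p_1=p,p_2,\ldots,p_t$ at which some patch is perpendicular to~$\omega$.

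(b) Near $p_i$, the set $\Sigma$ is the graph $p_i+(y,h_i(y))$ of a $C^2$ function whose Hessian $Q_i$ at the origin is non-singular.

(c) For each~$i$, either $Q_i\ne Q_1$, or $h_i=h_1$ near the origin.

Number the points so that $h_i=h_1$ near the origin precisely when $i\le s$, and call $p_1,\ldots,p_s$ the \textit{copies} of~$p$.
The \textit{index} of $p$ is the number of copies with green above and red below, minus the number with red above and green below.
The bend is \textit{rational} if there is a non-zero $k\in\Zz^d$ such that
\begin{equation}\label{eq1.1}
k\cdot(p_i-p_1)\in\Zz,\quad i=1,\ldots,s.
\end{equation}
This is automatic when $s=1$.
Bends are plentiful, as we shall see in Lemma~\ref{lem61}.

\begin{theorem}\label{thm2}
Suppose that the coloring is piecewise smooth.
Then $\MMM$ is optimal in each of the following cases:

\emph{(i)} The color changes across some rational bend.

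\emph{(ii)} No prime divides both $n$ and the index of every bend.
\end{theorem}

For example, take any polygonal coloring of~$\Tt^2$ that uses both colors, and replace an arbitrarily small part of the color boundary by a circular arc.
The resulting $3$-manifold is optimal, however many Kronecker directions failed before.

The arithmetic in both parts of Theorem~\ref{thm2} is really needed.

\begin{theorem}\label{thm3}
Let $G$ be a union of $m$ disjoint congruent closed balls.

\emph{(i)} The manifold $\MMM$ is optimal for all radii and positions of the balls if and only if $m$ and $n$ are coprime.

\emph{(ii)} If $m=n=2$, then $\MMM$ is optimal if and only if the vector joining the two centers is not Kronecker.
\end{theorem}

Next, consider billiard in the box $[-1,1]\times[0,1]^d$, divided by a reflecting wall in the hyperplane where the first coordinate vanishes.
The wall has a hole $A\subset(0,1)^d$.
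By the mirror images of~$A$, we mean the $2^d-1$ sets obtained by changing the signs of some of the coordinates.

\begin{theorem}\label{thm4}
Suppose that $A$ is a ball whose center has at least one rational coordinate, or that $A$ is a compact region with connected real analytic boundary which is not a translate of any of its mirror images.
Then every billiard orbit with a Kronecker initial direction is equidistributed in the box, unless it hits an edge of the box or the rim of the hole.
\end{theorem}

The gluing can be much more general.
Let $\pi$ be a piecewise smooth function on $\Tt^d$ whose values are permutations of $\Zz/n\Zz$, and join the point $(1,x)$ of cube $i$ to the point $(0,x)$ of cube~$\pi(x)i$.
If $\pi$ takes the values $\pi^-$ and $\pi^+$ just below and just above a bend, we call $\sigma=(\pi^-)^{-1}\pi^+$ the \textit{jump} there.

\begin{theorem}\label{thm5}
Suppose that for each $m=1,\ldots,n-1$, there is a rational bend whose jump leaves no set of $m$ cubes invariant.
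Then the manifold defined by $\pi$ is optimal.
\end{theorem}

The systems with different colorings on different faces in \cite[Theorems 4 and~5]{BCY1} are of this form.
In a local repetition color-split neighborhood, all faces are green on one side and red on the other, so the jump is an $n$-cycle.
Hence such a system is optimal as soon as this neighborhood contains a rational bend.

We should say what is not proved here.
Our results give no rate of convergence, and do not classify the optimal polygonal colorings.
Also, the method sees only the conjugacy class of each jump.
It therefore does not decide whether every polycube translation $3$-manifold is optimal, although geodesics with Kronecker directions are known to be dense there~\cite{BCY3}.

The last step of our proof is the splitting method, as used in~\cite{BCY1}.
That method needs splits which are not quickly undone by other splits, and in \cite{BCY1} these come from averaging over the direction.
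Here the direction is fixed, and we average over the curved boundary instead.
The index is modelled on the Hadwiger invariants in the work of Grepstad and Lev~\cite{GL} on bounded remainder sets.

\section{Preparation for the proofs of Theorems \ref{thm2} and~\ref{thm5}}\label{sec2}

Let $\lambda$ denote Lebesgue measure on~$\Tt^d$.
Successive arrivals of a geodesic at the faces $\{1\}\times\Tt^d$ are described by the transformation
\begin{displaymath}
T(x,i)=(x+\alpha,\pi(x)i)
\end{displaymath}
of $\Tt^d\times\Zz/n\Zz$.
For a $2$-coloring, we have $\pi(x)i=i+\one_G(x)$.
The following argument goes back to Furstenberg~\cite{F}.

\begin{lemma}\label{lem21}
If $\alpha$ is Kronecker and $T$ is ergodic for the uniform measure, then every half-infinite geodesic with direction $(1,\alpha)$ is equidistributed.
\end{lemma}

\begin{proof}
Let $\mu$ be a weak limit of the empirical measures along an orbit of~$T$.
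By the Kronecker--Weyl theorem, $\mu$ projects to~$\lambda$, and so is absolutely continuous.
In particular, $T$ is continuous $\mu$-almost everywhere, so that $\mu$ is invariant.
By ergodicity, $\mu$ is the uniform measure.
Now integrate a continuous test function along the passage through one cube.
This gives a bounded function of $(x,i)$ that is continuous for $x\notin\Sigma$, and the result follows.
\end{proof}

We obtain ergodicity from the following theorem.

\begin{theorem}\label{thm6}
Let $Z$ be a compact metric space, and let $\pi$ be a piecewise smooth function on $\Tt^d$ whose values are isometries of $Z$ onto itself.
Let $p$ be a bend, with jumps $\sigma_1,\ldots,\sigma_s$ at its copies.
Suppose that one of the following holds:

\emph{(R)} The bend is rational, and $\sigma_1$ has no fixed point.

\emph{(A)} The space $Z$ is the unit circle, the values of $\pi$ are rotations, and $\sigma_1\cdots\sigma_s\ne1$.

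Then for every Kronecker~$\alpha$, there is no measurable function $f:\Tt^d\to Z$ such that
\begin{equation}\label{eq2.1}
f(x+\alpha)=\pi(x)f(x)\quad\mbox{almost everywhere}.
\end{equation}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm5}]
Let $S$ be a non-trivial $T$-invariant set, and let $f(x)=\{i:(x,i)\in S\}$.
Then \eqref{eq2.1} holds.
The $\alpha$-shift is ergodic, so $f(x)$ has almost everywhere the same number $m$ of elements, and $0<m<n$.
This contradicts case (R) of Theorem~\ref{thm6}, where $Z$ is the collection of $m$-element sets with the discrete metric.
Now apply Lemma~\ref{lem21}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Part (i) follows from Theorem~\ref{thm5}, as the jump is an $n$-cycle.
For part (ii), expand a $T$-invariant function as $\sum_\zeta f_\zeta(x)\zeta^i$, summed over the $n$-th roots of unity.
Then
\begin{displaymath}
f_\zeta(x+\alpha)=\zeta^{-\one_G(x)}f_\zeta(x).
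\end{displaymath}
Hence $f_1$ and all the moduli $\vert f_\zeta\vert$ are constant.
If $\zeta\ne1$, there is a bend whose index $\nu$ satisfies $\zeta^\nu\ne1$.
The product of the jumps at its copies is $\zeta^{-\nu}$, so case (A) gives $f_\zeta=0$.
Thus $T$ is ergodic, and Lemma~\ref{lem21} applies.
\end{proof}

\section{Proof of Theorem~\ref{thm6}}\label{sec3}

We fix a Kronecker vector $\alpha$, and compare the orbits of $x$ and $x+\eps\omega$.
The aim is to find many $x$ for which the two orbits are split at~$p$, or at a few of its copies, and nowhere else for a time of order~$1/\eps$.

We regard $p_1,\ldots,p_t$ as points of~$\Rr^d$, and write $\vert E\vert$ for the measure of a set $E\subset\Rr^{d-1}$.
The positive constants $c,C,C_0$ do not depend on the parameters $N,\delta,K,\theta,\eps,\tau$ below.

\begin{step}
We first choose the time scales and the normal direction.

In case (R), let $k$ satisfy \eqref{eq1.1}.
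In case (A), let $k$ be any non-zero integer vector.
Let $N$ run through the denominators of the convergents of the irrational number $k\cdot\alpha$.
Then
\begin{equation}\label{eq3.1}
\Vert jk\cdot\alpha\Vert>\frac{1}{2N},\quad0<\vert j\vert<N,
\end{equation}
where $\Vert\cdot\Vert$ is the distance to the nearest integer.
It follows that
\begin{equation}\label{eq3.2}
\vert w\vert>\frac{1}{2\vert k\vert N},\quad w\in j\alpha+\Zz^d,\quad0<\vert j\vert<N.
\end{equation}

The short vectors $w$ may still be very unevenly distributed.
The next lemma, established in Section~\ref{sec5}, confines the damage to two directions.

\begin{lemma}\label{lem31}
For every $N\ge2$, there are two lines through the origin in $\Rr^d$ such that for every $\eta\in(0,1)$,
\begin{displaymath}
\sum_{0<\vert j\vert<N}\ \sum_w\frac{1}{\vert w\vert}\le C(d,\eta)N.
\end{displaymath}
Here the inner sum is over those $w\in j\alpha+\Zz^d$ with $\vert w\vert\le1/2$ that make an angle at least $\eta$ with both lines.
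\end{lemma}

We pass to a subsequence of $N$ along which the two lines converge.

The hypotheses of the theorem survive a small change of~$\omega$.
Indeed, by the inverse function theorem, each $p_i$ moves continuously with~$\omega$, and by compactness no new such point appears.
The inequalities $Q_i\ne Q_1$ persist, the copies all move by the same vector, and the jumps do not change.

We may therefore assume that neither limiting line is perpendicular to~$\omega$.
Then there is $\eta\in(0,1)$ such that, for all large~$N$, every non-zero vector $w=(a,b)\in\Rr^{d-1}\times\Rr$ with $\vert b\vert\le\eta\vert a\vert$ makes an angle at least $\eta$ with both lines.
\end{step}

\begin{step}
Here we describe how a translate of one curved piece can approach another.

Write $P_i(y)=p_i+(y,h_i(y))$ and $\Gamma_i(\rho)=\{P_i(y):\vert y\vert\le\rho\}$.
Fix $R\in(0,1/100)$ so small that the graphs $\Gamma_i(3R)$ are disjoint in~$\Tt^d$, and $\Sigma$ coincides with $\Gamma_i(3R)$ near $\Gamma_i(2R)$.
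We also require that for $\vert y\vert,\vert y'\vert\le3R$, we have $h_i(y)=h_1(y)$ if $i\le s$, and
\begin{equation}\label{eq3.3}
\vert\nabla h_i(y)\vert\le\frac{\eta}{2},\quad
\Vert D^2h_i(y)-Q_i\Vert\le\frac{1}{2\Vert Q_i^{-1}\Vert},\quad i\le t,
\end{equation}
in the operator norm, as well as
\begin{equation}\label{eq3.4}
\vert\partial_{e_i}^2h_i(y')-\partial_{e_i}^2h_1(y)\vert\ge c,\quad s<i\le t,
\end{equation}
for suitable unit vectors~$e_i$.
The last requirement can be met because $Q_i\ne Q_1$.

For $l,i\le t$, a \textit{pair of type} $(l,i)$ is a pair $(j,w)$ with
\begin{displaymath}
j\in\Zz\quad\mbox{and}\quad w\in j\alpha+p_l-p_i+\Zz^d.
\end{displaymath}
For $w=(a,b)$ and $\rho\le2R$, let
\begin{displaymath}
E_{l,i}(w;\rho,\tau)=\{y:\vert y\vert\le\rho,\ \vert y+a\vert\le\rho,\ \vert h_i(y+a)-h_l(y)-b\vert\le\tau\}.
\end{displaymath}
If $\vert y\vert\le\rho$, then $P_l(y)+j\alpha$ is within vertical distance $\tau$ of $\Gamma_i(\rho)$ precisely when $y\in E_{l,i}(w;\rho,\tau)$ for some pair $(j,w)$ of type $(l,i)$.
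We prove the following in Section~\ref{sec4}.

\begin{lemma}\label{lem32}
There is a constant $C_0$ with the following properties.

\emph{(i)} Suppose that $h_l=h_i$, that $\vert w\vert\ge C_0\tau$, and that $E_{l,i}(w;2R,\tau)$ is non-empty.
Then $\vert b\vert\le\eta\vert a\vert$, $\vert w\vert\le1/2$ and $\vert E_{l,i}(w;2R,\tau)\vert\le C\tau/\vert w\vert$.

\emph{(ii)} Suppose that $l\le s$ and $0<2\eps\le\theta\le c$.
If $i>s$, or if $i\le s$ and $\vert w\vert\ge C_0\theta$, then
\begin{displaymath}
\vert E_{l,i}(w;R,\eps)\vert\le C(\eps/\theta)^{1/2}\vert E_{l,i}(w;2R,\theta)\vert.
\end{displaymath}
\end{lemma}
\end{step}

\begin{step}
We now bound the total amount of contact between any two pieces.

Let $\theta=\delta/N$, where $0<\delta\le1/(4C_0\vert k\vert)$, and consider the slabs
\begin{displaymath}
S_i=\{P_i(y)+z\omega:\vert y\vert\le2R,\ \vert z\vert\le\theta\}\subset\Tt^d.
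\end{displaymath}
We have
\begin{displaymath}
\lambda(S_i\cap(S_i-j\alpha))\le2\theta\sum_{w\in j\alpha+\Zz^d}\vert E_{i,i}(w;2R,2\theta)\vert.
\end{displaymath}
By \eqref{eq3.2}, Lemma~\ref{lem32}(i) applies to every term when $0<\vert j\vert<N$.
By the choice of~$\eta$, the non-zero terms are covered by Lemma~\ref{lem31}.
Including $j=0$, we obtain
\begin{displaymath}
\sum_{\vert j\vert<N}\lambda(S_i\cap(S_i-j\alpha))\le C\theta+C\theta^2N\le C\theta.
\end{displaymath}

Let $U_i(x)=\sum_{j=0}^{N-1}\one_{S_i}(x+j\alpha)$.
Then
\begin{displaymath}
\int U_lU_i\,d\lambda=\sum_{\vert j\vert<N}(N-\vert j\vert)\lambda(S_l\cap(S_i-j\alpha)).
\end{displaymath}
For $l=i$, this is at most $CN\theta$.
By the Cauchy--Schwarz inequality, the same bound holds for all $l$ and~$i$.
On the other hand, each $y\in E_{l,i}(w;2R,\theta)$ contributes a vertical segment of length at least $\theta$ to $S_l\cap(S_i-j\alpha)$.
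Hence
\begin{equation}\label{eq3.5}
\sum_{(j,w)}\vert E_{l,i}(w;2R,\theta)\vert\le C,
\end{equation}
where the sum is over all pairs of type $(l,i)$ with $\vert j\vert\le N/2$.

The bound \eqref{eq3.5} is not small.
The gain will come from making the slabs thinner, by Lemma~\ref{lem32}(ii).
That fails only when one copy is carried almost exactly onto another, and we deal with this next.
\end{step}

\begin{step}
Define the \textit{size} of a pair $(j,w)$ to be $\max\{\vert j\vert/N,N\vert w\vert\}$.
For $l,i\le s$, consider the least size of a pair of type $(l,i)$.
Passing to a further subsequence, we may assume that each of these finitely many quantities either tends to $0$ or stays above a fixed $\delta_1>0$, where $\delta_1\le1/(4\vert k\vert)$.

Write $l\sim i$ in the first case.
Pairs can be added and negated, so this is an equivalence relation.
We call its classes \textit{clusters}.

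For large $N$ and $l\sim i$, there is exactly one pair of type $(l,i)$ with size less than~$\delta_1$, since the difference of two such pairs must vanish by \eqref{eq3.2}.
We call this pair \textit{principal}.
Now fix $\delta$ as in Step~3 with $\delta\le\delta_1/C_0$, and let $M=\lfloor\delta_1N/2\rfloor$.
Then every non-principal pair of type $(l,i)$, where $l,i\le s$, satisfies
\begin{equation}\label{eq3.6}
\vert w\vert\ge\delta_1/N\ge C_0\theta\quad\mbox{if $\vert j\vert\le M$}.
\end{equation}

In case (R), every cluster is a singleton.
Indeed, for a principal pair, \eqref{eq1.1} gives $\Vert jk\cdot\alpha\Vert\le\vert k\vert\vert w\vert<1/(2N)$, so $j=0$ by \eqref{eq3.1}.
As $w\to0$, this forces $p_l=p_i$ in~$\Tt^d$.
We choose the cluster $I=\{1\}$.

In case (A), we choose a cluster $I$ such that $\prod_{i\in I}\sigma_i\ne1$.

In both cases, fix $l\in I$, and denote the principal pairs of type $(l,i)$ by $(j_i,w_i)$, $i\in I$.
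Then $j_l=0$, and
\begin{equation}\label{eq3.7}
J=\max_{i\in I}\vert j_i\vert=o(N),\quad\max_{i\in I}\vert w_i\vert=o(1/N).
\end{equation}
For large $N$ the integers $j_i$ are distinct, because the points $p_i$ are.
\end{step}

\begin{step}
We can now isolate the splits.

Let $\Sigma'$ be the closure of the part of $\Sigma$ outside the graphs $\Gamma_i(R)$.
No patch is perpendicular to $\omega$ at a point of~$\Sigma'$.
This leads to the following estimate, also proved in Section~\ref{sec4}.

\begin{lemma}\label{lem33}
There is $r\in(0,R]$ such that for every $u\in\Tt^d$ and $\eps>0$, the set of $y$ with $\vert y\vert\le r$ for which $P_l(y)+u$ is within vertical distance $\eps$ of $\Sigma'$ has measure at most~$C\eps$.
\end{lemma}

Let $\eps=\theta/K$, where $K\ge2$.
Call a point $y$ of the ball $\vert y\vert\le r$ \textit{exceptional} if, for some $\vert j\vert\le M$, either $P_l(y)+j\alpha$ is within vertical distance $\eps$ of~$\Sigma'$, or $y\in E_{l,i}(w;R,\eps)$ for some $i\le t$ and some non-principal pair $(j,w)$ of type $(l,i)$.
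By Lemma~\ref{lem33}, Lemma~\ref{lem32}(ii), \eqref{eq3.5} and \eqref{eq3.6}, the exceptional points have measure at most
\begin{displaymath}
CN\eps+CK^{-1/2}\le CK^{-1/2}.
\end{displaymath}
Fix $K$ so large that they fill at most half of the ball.
From now on, $\eps$ is a fixed multiple of~$1/N$.
The set
\begin{displaymath}
X=\{P_l(y)-z\omega:\vert y\vert\le r,\ y\mbox{ not exceptional},\ \eps/3\le z\le2\eps/3\}
\end{displaymath}
satisfies
\begin{equation}\label{eq3.8}
\lambda(X)\ge c\eps.
\end{equation}

Let $x\in X$ and $\vert j\vert\le M$, and consider the vertical segment from $x+j\alpha$ to $x+j\alpha+\eps\omega$.
If $j$ is not one of the~$j_i$, then the segment misses~$\Sigma$, so $\pi$ has the same value at both ends.
If $j=j_i$, then $P_l(y)+j\alpha=P_i(y)+w_i$ in~$\Tt^d$, and $\vert w_i\vert=o(\eps)$ by \eqref{eq3.7}.
So for large~$N$, the segment starts below the graph through $p_i$, ends above it, and meets no other part of~$\Sigma$.

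In particular, the segment crosses the graph through $p_l$ only when $j=0$.
Hence
\begin{equation}\label{eq3.9}
X\cap(X+j\alpha)=\emptyset,\quad0<\vert j\vert\le M.
\end{equation}
\end{step}

\begin{step}
Suppose that $f$ satisfies \eqref{eq2.1}, and write
\begin{displaymath}
D(x)=\dist(f(x),f(x+\eps\omega)).
\end{displaymath}
A measurable function into a compact metric space is continuous in mean under translation, so
\begin{equation}\label{eq3.10}
\int D\,d\lambda\to0\quad\mbox{as $N\to\infty$}.
\end{equation}

The values of $\pi$ are isometries.
Thus, ignoring a null set, $D(x+\alpha)=D(x)$ whenever $\pi(x)=\pi(x+\eps\omega)$.
By Step~5, for $x\in X$ and $J<j\le M$, we have
\begin{equation}\label{eq3.11}
D(x-j\alpha)=D(x-J\alpha),\quad D(x+j\alpha)=D(x+(J+1)\alpha).
\end{equation}
We claim that there is $\gamma>0$, independent of~$N$, such that
\begin{equation}\label{eq3.12}
D(x-J\alpha)+D(x+(J+1)\alpha)\ge\gamma,\quad x\in X.
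\end{equation}

In case (R), we have $J=0$ and $D(x+\alpha)=\dist(f(x),\sigma_1f(x+\eps\omega))$.
By the triangle inequality, we can take $\gamma=\min_{z\in Z}\dist(z,\sigma_1z)$, which is positive by compactness.

In case (A), between the times $-J$ and $J+1$, the quotient of the values of $f$ along the two orbits is multiplied by $\prod_{i\in I}\sigma_i$.
We can therefore take $\gamma$ to be the distance of this product from~$1$.

By \eqref{eq3.9}, the sets $X+j\alpha$, $1\le j\le M$, are pairwise disjoint, and so are the sets $X-j\alpha$.
Combining this with \eqref{eq3.8}, \eqref{eq3.11} and \eqref{eq3.12}, we obtain
\begin{displaymath}
2\int D\,d\lambda\ge\sum_{J<j\le M}\int_X\bigl(D(x-j\alpha)+D(x+j\alpha)\bigr)\,d\lambda(x)\ge c\gamma(M-J)\eps.
\end{displaymath}
The right hand side tends to a positive limit, since $J=o(N)$, $M/N\to\delta_1/2$ and $\eps=\delta/(KN)$.
This contradicts \eqref{eq3.10}, and completes the proof of Theorem~\ref{thm6}.
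\end{step}

\section{Proof of Lemmas \ref{lem32} and~\ref{lem33}}\label{sec4}

\begin{proof}[Proof of Lemma~\ref{lem32}]
Write $\psi(y)=h_i(y+a)-h_l(y)-b$.
For each~$\rho$, the region $\vert y\vert,\vert y+a\vert\le\rho$ is convex.

(i)
By \eqref{eq3.3}, we have $\vert b\vert\le\eta\vert a\vert/2+\tau$.
If $C_0$ is large, this and $\vert w\vert\ge C_0\tau$ give $\vert b\vert\le\eta\vert a\vert$.
Hence $\vert w\vert\le2\vert a\vert\le8R\le1/2$.
Next,
\begin{displaymath}
\nabla\psi(y)=\int_0^1D^2h_i(y+\xi a)a\,d\xi,
\end{displaymath}
so that $\vert\nabla\psi(y)-Q_ia\vert\le\vert Q_ia\vert/2$ by \eqref{eq3.3}.
On every line parallel to~$Q_ia$, the derivative of $\psi$ therefore lies between $c\vert w\vert$ and $C\vert w\vert$.
The set where $\vert\psi\vert\le\tau$ meets each such line in length at most $C\tau/\vert w\vert$, and (i) follows on integrating over the lines.

(ii)
Write $E=E_{l,i}(w;R,\eps)$ and $E^*=E_{l,i}(w;2R,\theta)$.
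It suffices to compare their lengths on each line of a parallel family.
We may assume that the line meets~$E$.

Suppose first that $i\le s$, and use the lines from (i).
The length of $E$ on the line is at most $C\eps/\vert w\vert$.
Around any point of~$E$, the set $E^*$ contains an interval of length $c\theta/\vert w\vert$.
This interval stays within the larger region if $C_0$ is large.
The ratio of the lengths is thus at most $C\eps/\theta$.

Suppose next that $i>s$, and use lines parallel to~$e_i$.
By \eqref{eq3.4}, we have $c\le\vert\psi''\vert\le C$ along the line.
Let $\mu$ be the minimum of $\vert\psi'\vert$ on the part of $E$ in this line, attained at~$y_0$.
As $\psi$ has at most two intervals of monotonicity, this part has length at most
\begin{displaymath}
C\min\{\eps/\mu,\eps^{1/2}\}.
\end{displaymath}
By Taylor's formula, $E^*$ contains an interval around $y_0$ of length
\begin{displaymath}
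c\min\{\theta/\mu,\theta^{1/2}\}.
\end{displaymath}
This interval stays within the larger region because $\theta$ is small.
The ratio of the lengths is at most $C(\eps/\theta)^{1/2}$, as required.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem33}]
By compactness, there is $\beta>0$ such that at each point of $\Sigma'$, the unit normal $v$ of every patch through that point has a horizontal component of length at least~$\beta$.
Cover $\Sigma'$ by finitely many small pieces of patches.
We may arrange that each piece lies in the zero set of a $C^1$ function $F$ on $\Rr^d$ with $\vert\nabla F-v\vert\le\beta/4$ everywhere, for some such normal~$v$.

Choose $r$ so that $\vert\nabla h_l(y)\vert\le\beta/8$ for $\vert y\vert\le r$.
Then for every lift of $u$ to~$\Rr^d$, the function $y\mapsto F(P_l(y)+u)$ has derivative at least $\beta/2$ in the direction of the horizontal component of~$v$.
Its modulus is therefore at most $2\eps$ only on a set of measure at most~$C\eps$.
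For $\eps\le1$, only boundedly many pieces and lifts are relevant, and for $\eps>1$ the assertion is trivial.
\end{proof}

\section{Establishing Lemma~\ref{lem31}}\label{sec5}

The lemma is an elementary relative of the non-divergence estimates of Kleinbock and Margulis~\cite{KM}.
We use two classical facts from the geometry of numbers; see \cite[Chapter~3]{TV}.
Let $B$ be a symmetric convex body in an $m$-dimensional space containing a lattice of covolume~$\Delta$.
Then $B$ contains at least $c_m\operatorname{vol}(B)/\Delta$ lattice points.
If these points span the space, then their number is at most $C_m\operatorname{vol}(B)/\Delta$.

Consider the lattice
\begin{displaymath}
\Lambda=\{(w,j):j\in\Zz,\ w\in j\alpha+\Zz^d\}\subset\Rr^{d+1}.
\end{displaymath}
For $0<\rho\le1$, let $B_\rho$ be the cylinder $\vert w\vert\le\rho$, $\vert j\vert\le N-1$.
Let $A(\rho)$ be the number of points of $\Lambda$ in~$B_\rho$, and let $V_\rho$ be their linear span.
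Clearly $A(1)\le CN$.

The spaces $V_\rho$ increase with~$\rho$, so at most one of them has any given dimension.
Let $\rho$ run through $1/2,1/4,1/8,\ldots$, and group the terms of the sum into shells $\rho/2<\vert w\vert\le\rho$.
Each shell contributes at most $2A(\rho)/\rho$.

If $V_\rho$ has dimension~$1$, then all the vectors $w$ concerned lie on one line.
We take this as the first excluded line, and these shells contribute nothing.

Suppose that $V_\rho$ has dimension $m\ge2$.
As $\rho\le1/2$, the non-zero lattice points of $B_\rho$ have $j\ne0$.
We can therefore write
\begin{displaymath}
V_\rho=\{(v+ju,j):v\in W,\ j\in\Rr\},
\end{displaymath}
where $W\subset\Rr^d$ has dimension $m-1$ and $u$ is perpendicular to~$W$.
In the coordinates $(v,j)$, the volume of $B_\rho\cap V_\rho$ is comparable to $\rho^{m-1}\min\{N,\rho/\vert u\vert\}$, and that of $B_1\cap V_\rho$ is comparable to $\min\{N,1/\vert u\vert\}$.
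Apply the upper bound above to the first body and the lower bound to the second.
This gives
\begin{equation}\label{eq5.1}
A(\rho)\le CN\rho^{m-1}\frac{\min\{N,\rho/\vert u\vert\}}{\min\{N,1/\vert u\vert\}}.
\end{equation}

If $m\ge3$, then $A(\rho)\le CN\rho^2$, so these shells contribute at most $CN$ altogether.

If $m=2$, then $W$ is a line, and we take it as the second excluded line.
A vector $w=v+ju$ making an angle at least $\eta$ with $W$ satisfies $\vert w\vert\sin\eta\le N\vert u\vert$.
Hence only shells with $\rho\le\min\{1,2N\vert u\vert/\sin\eta\}$ contribute.
For these, \eqref{eq5.1} gives
\begin{displaymath}
\frac{A(\rho)}{\rho}\le\frac{CN\rho}{\min\{1,N\vert u\vert\}},
\end{displaymath}
and the sum over $\rho$ is at most $CN/\sin\eta$.

If dimension $1$ or $2$ does not occur, the corresponding line is chosen arbitrarily.
This completes the proof of Lemma~\ref{lem31}.

\section{Examples of optimal systems}\label{sec6}

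It remains to deduce Theorems \ref{thm1}, \ref{thm3} and~\ref{thm4}.
We first show that bends always exist.

\begin{lemma}\label{lem61}
Let $\Sigma\subset\Tt^d$ be a closed $C^2$ hypersurface.
Every non-empty open set of unit vectors contains a vector $\omega$ such that all the points where $\Sigma$ is perpendicular to $\omega$ are bends.
\end{lemma}

\begin{proof}
The Gauss map is a $C^1$ map between manifolds of the same dimension.
By Sard's theorem, the given open set contains a small ball $U$ such that $\omega$ and $-\omega$ are regular values for every $\omega\in U$.
Over~$U$, the points in question form finitely many $C^1$ branches $p_i(\omega)$, and the derivative of $p_i$ is $-Q_i(\omega)^{-1}$.

Consider two branches.
The set where $Q_i(\omega)=Q_l(\omega)$ is closed in~$U$.
If it has an interior point, shrink $U$ to a ball inside it.
Then $p_i-p_l$ is constant, and the two pieces of $\Sigma$ are translates of each other.
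Otherwise, shrink $U$ to a ball that avoids it.
After treating all pairs of branches in turn, any $\omega\in U$ will do.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Take $\Sigma=\partial G$, and $\omega$ as in Lemma~\ref{lem61}.
The highest point of $G$ is a bend.

(i)
There are only two points where $\Sigma$ is perpendicular to~$\omega$, and their Hessians are definite with opposite signs.
Thus $s=1$, and Theorem~\ref{thm2}(i) applies.

(ii)
Suppose that a bend has a second copy.
Then $\Sigma$ and $\Sigma+u$, regarded as subsets of~$\Rr^d$, share an open piece for some $u\ne0$.
By analytic continuation they coincide, which is impossible for a compact set.
Again $s=1$.

(iii)
By Hopf's theorem \cite[Section~6]{M}, the outward Gauss map has degree $\chi(G)$.
Its derivative at $p_i$ is $Q_i$ if $G$ lies above, and $-Q_i$ if $G$ lies below.
Compute the degree at both $\omega$ and $-\omega$, and note that $d-1$ is odd.
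This gives
\begin{displaymath}
2\chi(G)=\sum_{G\text{ above }p_i}\operatorname{sgn}\det Q_i-\sum_{G\text{ below }p_i}\operatorname{sgn}\det Q_i.
\end{displaymath}
Grouping copies together, we see that $2\chi(G)$ is an integer combination of indices of bends.
Now apply Theorem~\ref{thm2}(ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}]
The top point of one ball is a bend.
Its copies are the top points of all the balls, and its index is~$-m$.
Theorem~\ref{thm2} gives optimality when $m$ is coprime to~$n$, and also when $m=2$ and the vector joining the centers is not Kronecker.

Conversely, let a prime $q$ divide both $m$ and~$n$, and let $\alpha$ be Kronecker.
Suppose that $G$ is the disjoint union of the sets $H+j\alpha$, $0\le j<q$, where $H$ consists of $m/q$ congruent balls.
Such a configuration exists if the radius is small.
The function
\begin{displaymath}
F(x)=\sum_{j=1}^{q-1}j\one_H(x-j\alpha)
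\end{displaymath}
satisfies $F(x+\alpha)-F(x)\equiv\one_G(x)\pmod q$.
Hence $i-F(x)$ modulo $q$ is constant along every orbit of~$T$, and no geodesic with direction $(1,\alpha)$ is equidistributed.
This completes the proof of (i).
For (ii), take $q=2$ and let $\alpha$ be the vector joining the centers.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm4}]
Unfold the billiard in the manner of K\"onig and Sz\"ucs, and contract by a factor $1/2$, as in \cite[Section~1]{BCY1}.
An orbit becomes a geodesic with the same direction in the $2$-cube system whose green part is the union of $A/2$ and its mirror images.
Equidistribution of this geodesic implies that of the orbit.

Suppose that $A$ is a ball, and say that the first coordinate $a_1$ of its center is rational.
The copies of a bend differ by vectors with first coordinate $0$ or~$\pm a_1$, so the bend is rational.
In the analytic case, take a bend on the boundary of~$A/2$, using Lemma~\ref{lem61}.
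By analytic continuation and the hypothesis on mirror images, it has no other copy.
In both cases, Theorem~\ref{thm2}(i) applies.
\end{proof}

\begin{remark}
Theorem~\ref{thm6} also shows that for every Kronecker~$\alpha$, the first return map of the $\alpha$-shift to a region $G$ as in Theorem~\ref{thm1}(i) or (ii) is weakly mixing.
Indeed, take an eigenfunction of modulus $1$ with eigenvalue~$\zeta$, and let $f(x)$ be its value at the first point $x+j\alpha$, $j\ge0$, that lies in~$G$.
Then $f(x+\alpha)=\zeta^{\one_G(x)}f(x)$.
Since there is a bend with $s=1$, case (A) forces $\zeta=1$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BCY1}
J. Beck, W.W.L. Chen, Y. Yang.
Uniformity in cube-covering systems.
arXiv:2107.02289.

\bibitem{BCY2}
J. Beck, W.W.L. Chen, Y. Yang.
Uniformity of geodesic flow in non-integrable $3$-manifolds.
arXiv:2403.19958.

\bibitem{BCY3}
J. Beck, W.W.L. Chen, Y. Yang.
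A note on density of geodesics.
arXiv:2403.19960.

\bibitem{CC}
N. Chevallier, J.-P. Conze.
Ergodicity of cocycles over $2$-dimensional rotations.
arXiv:2501.15905.

\bibitem{F}
H. Furstenberg.
Strict ergodicity and transformation of the torus.
\textit{Amer. J. Math.} \textbf{83} (1961), 573--601.

\bibitem{GL}
S. Grepstad, N. Lev.
Sets of bounded discrepancy for multi-dimensional irrational rotation.
\textit{Geom. Funct. Anal.} \textbf{25} (2015), 87--133.

\bibitem{Gu}
E. Gutkin.
Billiards on almost integrable polyhedral surfaces.
\textit{Ergodic Theory Dynam. Systems} \textbf{4} (1984), 569--584.

\bibitem{KM}
D.Y. Kleinbock, G.A. Margulis.
Flows on homogeneous spaces and Diophantine approximation on manifolds.
\textit{Ann. of Math.} \textbf{148} (1998), 339--360.

\bibitem{M}
J.W. Milnor.
\textit{Topology from the Differentiable Viewpoint}.
University Press of Virginia, 1965.

\bibitem{TV}
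T. Tao, V.H. Vu.
\textit{Additive Combinatorics}.
Cambridge University Press, 2006.

\bibitem{V}
W.A. Veech.
Strict ergodicity in zero dimensional dynamical systems and the Kronecker--Weyl theorem mod~$2$.
\textit{Trans. Amer. Math. Soc.} \textbf{140} (1969), 1--33.

\end{thebibliography}

\end{document}
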